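# Discrete nonlocal nonlinear Schrödinger equation on graphs: a sharp bound on the number of conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conservation laws of the PT-symmetric discrete nonlocal nonlinear Schrödinger equation on networks for arbitrary initial data. A connected network with positive couplings and at least three semi-infinite bonds has at most two independent local or quasilocal conservation laws, apart from any localized at the junction. This holds for every topology and every phase-invariant vertex nonlinearity. We construct networks, including networks with loops, that attain the bound and carry all solitons of the line.

## I. Introduction

The discrete nonlocal nonlinear Schrödinger (DNNLS) equation of Ablowitz and Musslimani [1] is integrable on a line. Akramov, Khashimova and Matrasulov [2] posed it on star and tree graphs. Under a sum rule for the nonlinearity coefficients, they obtained exact solitons and stated that there are infinitely many conservation laws. Their approach goes back to work on the continuum equation [3] and on the Ablowitz–Ladik equation [4].

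These constructions use states in which every bond carries a rescaled copy of one solution on the line (see also [5]). They do not decide which quantities are conserved for other states. Caudrelier [6] and Xia [7] represented general solutions on a star through Riemann–Hilbert problems, whose boundary data must be found from a global relation. Later studies of PT-symmetric networks treat transparent vertices [8] and vertex states [9]. To our knowledge, the conservation laws of the full network dynamics have not been determined.

Here we obtain three results.

1. For any finite junction, a bond that receives linear waves from two different bonds, possibly including itself, carries at most two independent conserved densities. A connected branched network with positive couplings therefore has at most two extensive conservation laws, whether or not a sum rule holds.
2. The star of Ref. [2] has no local or quasilocal conservation law at all. Its solitons are unaffected, but the conservation laws inherited from the line do not extend to general states.
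3. With a different vertex equation, norm and energy are conserved, so the bound is attained. A sum rule at each site is then necessary and sufficient for the network to carry every solution of the line.

The first result also covers the local equation of Ref. [4].

Testing integrability on resonant waves is the idea of Zakharov and Schulman [10]. That integrable defects should be purely reflecting or purely transmitting was found by Delfino, Mussardo and Simonetti [11] from quantum factorization equations. Classical purely transmitting junctions were studied in [12], and rigorous exclusions of local charges are known for spin chains [13]. Our new step is to extract a second-order differential equation from a double pole of the four-wave amplitude. It requires neither a Hamiltonian structure nor factorized scattering.

Section II recalls the equation on a line, and Section III introduces the networks. Section IV proves the first two results and Section V the third. Section VI concludes.

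## II. DNNLS equation on a line

The equation of Ref. [1] is

$$
i\dot U_n=(1+U_n\bar U_{-n})(U_{n+1}+U_{n-1})-2U_n,\qquad n\in\mathbb Z, \tag{1}
$$

where the bar denotes complex conjugation. It has soliton solutions and infinitely many local conservation laws. Its linear waves $z^n$ have frequency $\lambda-2$, where throughout

$$
\lambda=\lambda(z)=z+z^{-1}.
$$

## III. Star shaped network and general junctions

### A. The star

Take $N\ge2$ pairs of bonds $\pm j$; Ref. [2] has $N=3$. In terms of its fields $Q_{\pm j,n}$ and nonlinearity coefficients $\beta_{\pm j}>0$, put $u_{j,n}=\sqrt{\beta_j}\,Q_{j,n}$ for $n\ge1$ and $u_{j,n}=\sqrt{\beta_{-j}}\,Q_{-j,n}$ for $n\le0$. The model becomes

$$
i\dot u_{j,n}=(1+u_{j,n}\bar u^\flat_{j,-n})(Au)_{j,n}-2u_{j,n}. \tag{2}
$$

Here $(Au)_{j,n}=u_{j,n+1}+u_{j,n-1}$ and $u^\flat=u$, except that

$$
(Au)_{j,0}=b+u_{j,-1},\qquad (Au)_{j,1}=u_{j,2}+a,\qquad u^\flat_{j,0}=a,
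$$

$$
a=\sum_kp_{-k}u_{k,0},\qquad b=\sum_kp_ku_{k,1}.
$$

The weights are positive, with $\sum_jp_j=\sum_jp_{-j}=1$. The first choice of vertex coefficients in [2] gives $p_{\pm j}=1/3$. The second gives $p_{\pm j}=1/(B\beta_{\pm j})$ under the sum rule $B=\sum_j\beta_j^{-1}=\sum_j\beta_{-j}^{-1}$. The solutions found there are $u_{j,n}=U_n$.

### B. General junctions

A network consists of a finite core and $M$ semi-infinite bonds, called *leads*, with sites $(j,n)$, $n\ge1$. The *depth* $|x|$ of a site is $n$ on a lead and $0$ in the core. An involution $j\mapsto j'$ assigns to each lead its mirror image. We consider

$$
i\dot Q=(A-\mu)Q+V(Q,\bar Q),\qquad \mu\in\mathbb R, \tag{3}
$$

and assume that for all large $n$ this reads

$$
i\dot Q_{j,n}=(1+\gamma_jQ_{j,n}\bar Q_{j',n})(Q_{j,n+1}+Q_{j,n-1})-\mu Q_{j,n}, \tag{4}
$$

with real $\gamma_j=\gamma_{j'}\ne0$.

The finitely many remaining equations form the *junction*. Each involves finitely many sites. Their linear coefficients are arbitrary complex numbers, so gain and loss are allowed. Their nonlinearities are smooth near $0$, of order $|Q|^3$, and covariant under $Q\mapsto e^{i\theta}Q$.

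The networks of [2] have $j'=-j$ and $\mu=2$. Those of [4], after time reversal, have $j'=j$ and $\mu=0$.

### C. Linear scattering

For $z\ne\pm1$, every solution of $A\psi=\lambda(z)\psi$ has the form

$$
\psi_{j,n}=\psi_j^-z^{-n}+\psi_j^+z^n\qquad(n\text{ large}).
$$

Given $\psi^-$, the equations near the junction form a finite square system for $\psi^+$ and the remaining values. Its determinant is a Laurent polynomial in $z$. It is nonzero for small $z$, since otherwise $A$ would have an $\ell^2$ eigenvector with $|\lambda|>\|A\|$. Hence, for all but finitely many $z$, the solution is unique and rational in $z$, and

$$
\psi^+=S(z)\psi^-,\qquad S(z)S(1/z)=1. \tag{5}
$$

The same holds for $\bar A$, $A^T$ and $A^\dagger$. Let $\psi^k,\phi^k,\chi^k,\eta^k$ be the solutions for $A,\bar A,A^T,A^\dagger$, respectively, whose $z^{-n}$ amplitude is $1$ on lead $k$ and $0$ on the others. Let $\hat S$ be the scattering matrix of $A^\dagger$.

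Call a network *positively connected* if the off-diagonal entries of $A$ are nonnegative and every site can be reached from every other through positive entries. Then

$$
S_{ik}\not\equiv0\qquad\text{for all }i\ne k. \tag{6}
$$

To see this, take sites $x,y$ far out on leads $i,k$. For small $z$, put $v=(\lambda-A)^{-1}\delta_y$. The expansion $v_x=\sum_m\lambda^{-m-1}(A^m)_{xy}$ begins with a positive sum over shortest paths, so $v_x\not\equiv0$. Now redefine $v$ beyond $y$ by continuing the free recurrence through $y$. This gives a multiple of $\psi^k$ that is nonzero at $x$, which proves (6).

For the star (2), multiply $u_{j,n}$ by $\sqrt{p_j}$ for $n\ge1$ and by $\sqrt{p_{-j}}$ for $n\le0$. Then $A$ is real symmetric, so $\hat S=S$. The $j$-independent sequences $u$ form a free chain. Their orthogonal complement consists of $N-1$ half-chains on $n\ge1$ with a Dirichlet condition at $0$, and $N-1$ on $n\le0$ with a Dirichlet condition at $1$. With depth $|n|$, this gives

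$$
S_{jk}=\sqrt{p_jp_k}-\delta_{jk},\qquad
S_{-j,-k}=z^2\big(\sqrt{p_{-j}p_{-k}}-\delta_{jk}\big),\qquad
S_{j,-k}=S_{-k,j}=\sqrt{p_jp_{-k}}. \tag{7}
$$

## IV. Conservation laws and integrability

### A. Quasilocal conservation laws

Let $C(x_1,\dots,x_d)$ be an array, and let $n_{\max},n_{\min}$ be the extreme depths of its arguments. We call $C$ *quasilocal* if, for some $K,\kappa>0$,

$$
|C-C^\infty|\le Ke^{-\kappa n_{\max}},\qquad |C^\infty|\le Ke^{-\kappa(n_{\max}-n_{\min})}. \tag{8}
$$

The limit array $C^\infty$ is defined on $M$ doubly infinite chains and is invariant under a common shift of all depths. It is taken as zero when an argument lies in the core. Multiplying two quasilocal arrays that share an index, and summing over that index, both preserve quasilocality.

A *conservation law* is a formal series $F=\sum_{p+q\ge1}F_{pq}$ such that $\dot F=0$ order by order under (3). Here $F_{pq}$ has degree $p$ in $Q$ and $q$ in $\bar Q$, and its symmetrized coefficients are quasilocal. The constants in (8) may depend on $p,q$, and the series need not converge.

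This includes the Taylor series of every conserved sum of smooth finite-range densities that are shift invariant far along the leads. Arbitrary vertex terms are allowed, and the densities may couple different leads. We call $F$ *trapped* if all its limit arrays vanish.

### B. The densities on the leads

The limit arrays of $F$ form a conservation law of the doubly infinite chains (4). Evaluate them, per unit length, on plane waves $\zeta_1^n,\dots,\zeta_{p+q}^n$ with $|\zeta_a|=1$ and $\prod_a\zeta_a=1$. This gives their Fourier transforms $\hat F_{pq}$, which are analytic and satisfy

$$
\Omega\,\hat F_{pq}+(\text{a term linear in }\hat F_{p-1,q-1})=0,\qquad
\Omega=\sum_{a\le p}(\lambda(\zeta_a)-\mu)-\sum_{a>p}(\lambda(\zeta_a)-\mu). \tag{9}
$$

For $p+q\ge3$, eliminating $\zeta_{p+q}$ leaves a nonzero coefficient of $\zeta_1$, so $\Omega\not\equiv0$. Also $\Omega\not\equiv0$ for types $(2,0)$ and $(0,2)$. Two cases remain.

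*Linear terms.* The limit of $F_{10}$ is $\sum c_jQ_{j,n}$. If $\mu\ne2$, Eq. (9) gives $c_j=0$. If $\mu=2$, use (9) of type $(2,1)$ with two constant $Q$-waves on chain $j$ and a constant $\bar Q$-wave on chain $j'$. Then $\Omega=0$, and what remains is $4\gamma_jc_j=0$. The same argument applies to $F_{01}$.

*Type $(1,1)$.* Write the limit as $\sum\bar Q_{m',n}(g_{mj}(T)Q_j)_n$, where $T$ is the shift $n\mapsto n+1$. Let $m\ne j$. Use (9) of type $(2,2)$ with $Q$-waves $z^n$ and $1$ on chain $j$, and $\bar Q$-waves $z^{-n}$ on $m'$ and $1$ on $j'$. Again $\Omega=0$. The cubic term of the $\bar Q$ equation does not contribute, because it needs both $\bar Q$-waves on one chain. What remains is

$$
\gamma_j(\lambda(z)+2)\,g_{mj}(z)=0.
$$

The limit of $F_{11}$ is therefore

$$
\sum_{j,n}\bar Q_{j',n}\,(g_j(T)Q_j)_n, \tag{10}
$$

with $g_j$ analytic near $|z|=1$. We call $g_j$ the *symbol* of $F$ on lead $j$. If all symbols vanish, induction on the degree in (9) gives $\hat F_{pq}=0$ for all $p,q$. Thus *the symbols determine a conservation law up to a trapped one.*

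### C. Conditions imposed by the junction

Write $F_{11}=\bar Q^TGQ$. At quadratic order, $\dot F=0$ means $GA=A^\dagger G$. For $|z|=1$, therefore, $G$ maps solutions for $A$ to solutions for $A^\dagger$, and $G^T$ maps solutions for $\bar A$ to solutions for $A^T$. Reading the $z^{-n}$ amplitudes from (10) gives

$$
G\psi^k=g_k(1/z)\,\eta^{k'},\qquad G^T\phi^{i'}=g_i(z)\,\chi^i. \tag{11}
$$

The $z^n$ amplitude of the first relation on lead $i'$ gives

$$
g_i(z)\,S_{ik}(z)=\hat S_{i'k'}(z)\,g_k(1/z). \tag{12}
$$

At quartic order we need to sum oscillating series. A *wave* with multiplier $\zeta$, $|\zeta|=1$, is a sequence equal to $c_j\zeta^n$ far along each lead $j$. Pair a quasilocal array with waves whose multipliers have product $w\ne1$, and restrict one index to $|x_a|\le L$. The result is

$$
\alpha+\beta_aw^L+o(1)\qquad(L\to\infty), \tag{13}
$$

because by (8) the layer $|x_a|=n$ contributes a constant times $w^n$ plus an exponentially small error.

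The constant $\alpha$ does not depend on which index is restricted. Indeed, two choices differ only on tuples that straddle depth $L$. By (8) and shift invariance, these contribute a constant times $w^L$ plus $o(1)$. A contracted index may also be restricted, by assigning it the constant wave $1$.

We denote $\alpha$ by angle brackets and extend it to sums of waves. It is the Cesàro limit of the truncated sums, so it is well defined. In particular, $\langle\sum_{n\ge m}w^n\rangle=w^m/(1-w)$.

Let $V(u,v,f)$ be the coefficient of $s_1s_2s_3$ in $V(s_1u+s_2v,s_3f)$, and let $\bar V$ have the conjugate coefficients. If $u,v$ are solutions with eigenvalues $\lambda_1,\lambda_2$, then for large $n$

$$
V(u,v,f)_{j,n}=\gamma_j(\lambda_1+\lambda_2)\,u_{j,n}v_{j,n}f_{j',n}. \tag{14}
$$

Take solutions $\psi_1,\psi_2$ for $A$ and $\phi_3,\phi_4$ for $\bar A$, with $|z_a|=1$ and

$$
\lambda_1+\lambda_2=\lambda_3+\lambda_4,\qquad z_1^{\pm1}z_2^{\pm1}z_3^{\pm1}z_4^{\pm1}\ne1\ \text{ for all signs}.
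$$

Evaluate the type $(2,2)$ part of $i\dot F=0$ on them. Only $F_{22}$ and $F_{11}$ enter. By restricting contracted indices, we may let $A$ and $G$ act directly on the solutions. The contribution of $F_{22}$ is then $(\lambda_1+\lambda_2-\lambda_3-\lambda_4)\langle F_{22}\rangle=0$. With $u\cdot v=\sum_xu_xv_x$, we are left with

$$
\begin{aligned}
&\langle G^T\phi_3\cdot V(\psi_1,\psi_2,\phi_4)\rangle+\langle G^T\phi_4\cdot V(\psi_1,\psi_2,\phi_3)\rangle\\
&\qquad=\langle G\psi_1\cdot\bar V(\phi_3,\phi_4,\psi_2)\rangle+\langle G\psi_2\cdot\bar V(\phi_3,\phi_4,\psi_1)\rangle .
\end{aligned} \tag{15}
$$

### D. At most two conservation laws

Suppose that $S_{ik}\not\equiv0$ and $S_{il}\not\equiv0$ with $k\ne l$. One of $k,l$ may equal $i$. If $\hat S_{i'k'}$ or $\hat S_{i'l'}$ vanishes identically, Eq. (12) gives $g_i=0$ for every law. Otherwise

$$
g_k(1/z)=\rho_k(z)g_i(z),\qquad \rho_k=S_{ik}/\hat S_{i'k'},
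$$

and likewise for $l$.

Choose an arc of the unit circle on which $z^4\ne1$, these four matrix entries are finite and nonzero, and the solutions of Section III C are regular. Use $\lambda$ as a coordinate on the arc, and write $g(\lambda)=g_i(z)$. In (15), take

$$
\lambda_{1,2}=\lambda\pm\varepsilon,\qquad \psi_1=\psi^k(z_1),\quad\psi_2=\psi^l(z_2),\quad\phi_3=\phi_4=\phi=\phi^{i'}(z).
$$

By (11) we obtain

$$
g(\lambda+\varepsilon)W_1+g(\lambda-\varepsilon)W_2-2g(\lambda)W_0=0, \tag{16}
$$

where

$$
\begin{aligned}
W_0&=\langle\chi^i(z)\cdot V(\psi_1,\psi_2,\phi)\rangle,\\
W_1&=\rho_k(z_1)\,\langle\eta^{k'}(z_1)\cdot\bar V(\phi,\phi,\psi_2)\rangle,\\
W_2&=\rho_l(z_2)\,\langle\eta^{l'}(z_2)\cdot\bar V(\phi,\phi,\psi_1)\rangle .
\end{aligned}
$$

These three functions do not depend on $F$.

The sites near the junction contribute finite sums to the $W$'s, analytic at $\varepsilon=0$. By (14), the tails of the leads contribute analytic multiples of $1/(1-w)$, with

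$$
w=z_1^{\sigma_1}z_2^{\sigma_2}z^m,\qquad\sigma_{1,2}=\pm1,\quad m\in\{0,\pm2\}.
$$

Since $z^4\ne1$, a pole at $\varepsilon=0$ requires $\sigma_1+\sigma_2+m=0$. There are three cases.

- **$\sigma_1=-\sigma_2$, $m=0$.** Here $w=(z_1/z_2)^{\pm1}$, and the pole is at most simple.
- **$\sigma_1=\sigma_2=-1$, $m=2$.** The coefficient contains $\delta_{jk}\delta_{jl}=0$, so this term is absent.
- **$\sigma_1=\sigma_2=1$, $m=-2$.** The $z^{-n}$ amplitude of $\phi$ selects lead $i$ in $W_0$ and lead $i'$ in $W_1,W_2$. By the definition of $\rho_k,\rho_l$, the coefficient of $w^n$ is $2\lambda\gamma_iS_{ik}(z_1)S_{il}(z_2)$ in all three.

In the last case $w=z_1z_2/z^2$. Since $d^2\log z/d\lambda^2=-\lambda/(z-z^{-1})^3$,

$$
1-w=\frac{\lambda\,\varepsilon^2}{(z-z^{-1})^3}+O(\varepsilon^4).
$$

As $\lambda\ne0$ on the arc, every $w$ differs from $1$ for small $\varepsilon\ne0$, which justifies the use of (15). All three functions have the same double pole:

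$$
W_a=\frac{c_2(\lambda)}{\varepsilon^2}+O(\varepsilon^{-1}),\qquad c_2=2\gamma_i(z-z^{-1})^3S_{ik}(z)S_{il}(z)\ne0 .
$$

The coefficient of $\varepsilon^0$ in (16) therefore reads

$$
c_2(\lambda)g''+c_1(\lambda)g'+c_0(\lambda)g=0, \tag{17}
$$

with analytic coefficients independent of $F$. The vertex nonlinearity cannot cancel $c_2$, because it enters only the finite sums. Equation (17) has a two-dimensional solution space, and $g_i$ is determined by its values on the arc. We have proved the following.

**Theorem 1.** *For any network (3)–(4), if row $i$ of $S$ has two entries that are not identically zero, then the symbols $g_i$ of all conservation laws span a space of dimension at most two.*

If every lead carries three independent symbols, each row of $S$ must have exactly one nonzero entry. By (5), this pattern is an involutive permutation. So an integrable junction either reflects a lead totally or joins it, without reflection, to exactly one other lead.

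In a positively connected network, (6) and (12) show that if one symbol vanishes, they all do. Each $g_i$ thus determines $F$ up to a trapped law. Moreover, (6) supplies a row with two nonzero entries when $M\ge3$, or when $M=2$ and some $S_{ii}\not\equiv0$.

**Theorem 2.** *A positively connected network with at least three leads, or with two leads and some reflection, has at most two linearly independent conservation laws modulo trapped ones.*

### E. The exact count for the star

We now apply (12) and (15) to Eq. (2). With (7), the relation (12) for $i=k=j$ is

$$
(1-p_j)\,g_j(z)=z^2(1-p_{-j})\,g_j(1/z).
$$

Applying it twice shows that $g_j=0$ unless $p_j=p_{-j}$. So if the weights differ for some $j$, all symbols vanish.

Suppose instead that $p_j=p_{-j}$ for all $j$. Then (12) also gives $g_j(z)=g_{-k}(1/z)$. Hence $g_{\pm j}=z^{\pm1}h(\lambda)$ for a single function $h$, analytic on $(-2,2)$. The reflection $(Ru)_{j,n}=u_{j,1-n}$ commutes with $A$. Comparing amplitudes shows that $G$ and $G^T$ both act on solutions as $h(\lambda)R$.

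We work in the variables $u$, where the dot product has weights $p_j$. Choose real $d_j$ with $\sum p_jd_j=0$ and $\sum p_jd_j^2=1$, and put $s_n(z)=(z^n-z^{-n})/(z-z^{-1})$. Take the solutions

$$
\psi_1=d_j\,s_n(z_1)\,\mathbf 1_{n\ge1},\quad\psi_2=z_2^n,\quad
\phi_3=d_j\,s_{1-n}(z_3)\,\mathbf 1_{n\le0},\quad\phi_4=z_4^n,
$$

with generic parameters satisfying $\lambda_1+\lambda_2=\lambda_3+\lambda_4$. Write $\tau=z_2/z_4$ and $h_a=h(\lambda_a)$. After division by $\lambda_1+\lambda_2$, Eq. (15) becomes

$$
h_3\Sigma_0+h_4z_4\Sigma_1=h_1\Sigma_0/\tau+h_2z_2\Sigma_1 .
$$

The two sums are combinations of geometric series:

$$
\Sigma_0=\Big\langle\sum_{n\ge1}s_n(z_1)s_n(z_3)\tau^n\Big\rangle=\frac{\tau(1-\tau^2)}D,\qquad
\Sigma_1=\Big\langle\sum_{n\ge1}s_n(z_1)s_{n+1}(z_3)\tau^n\Big\rangle=\frac{\tau(\lambda_3-\tau\lambda_1)}D,
$$

where $D=\prod_{\pm,\pm}(1-\tau z_1^{\pm1}z_3^{\pm1})$. Therefore

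$$
(1-\tau^2)(\tau h_3-h_1)+\tau(\lambda_3-\tau\lambda_1)(z_4h_4-z_2h_2)=0. \tag{18}
$$

Fix $z_2,z_4$ and differentiate twice in $\lambda_1$, noting that $\lambda_3-\lambda_1$ is then constant. This gives $\tau h''(\lambda_3)=h''(\lambda_1)$. Inverting $z_2$ and $z_4$ replaces $\tau$ by $1/\tau$ and leaves every $\lambda_a$ unchanged. Hence $h''=0$, so $h=\xi\lambda+\nu$. The coefficient of $\lambda_1$ in (18), divided by $(1-\tau)^2$, now gives

$$
\xi(1+\tau)(z_2z_4-1)+\nu z_2=0 .
$$

This holds identically in $z_2,z_4$, so $\xi=\nu=0$. In both cases, then, every conservation law is trapped.

The lowest-degree terms of a trapped law have square-summable coefficients and are invariant under the linear flow. Since $A$ is a direct sum of a free chain and Dirichlet half-chains, Fourier and sine transforms diagonalize this flow. Its generator becomes multiplication by $\sum_a\pm(2\cos k_a-\mu)$, with independent $k_a$. This function vanishes only on a set of measure zero, so those coefficients vanish.

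**Theorem 3.** *For every $N\ge2$ and all positive weights, the star (2) has no nonzero conservation law.*

For the quantity $C_1$ of Ref. [2], the failure can be checked directly. When $\beta_j=\beta_{-j}$ and $p_{\pm j}=1/(B\beta_j)$, it equals $-B\sum_{j,n}p_ju_{j,n}\bar u_{j,1-n}$. For fixed $j$, put $q_n=u_{j,n}$ for $n\ge1$ and $r_n=\bar u_{j,-n}$ for $n\ge0$, with $q_0=a$ and $r_{-1}=\bar b$. Telescoping gives

$$
i\frac{d}{dt}\sum_{n\ge1}q_nr_{n-1}=q_0r_0-(1+q_0r_0)q_1r_{-1},
$$

and hence

$$
\dot C_1=2B\,\mathrm{Im}\Big(a\bar b\sum_jp_j\bar u_{j,0}u_{j,1}\Big).
$$

This vanishes when $u_{j,n}=U_n$. It equals $2B$ when $u_{j,0}=1+d_j$ and $u_{j,1}=1+id_j$.

## V. Extension to graphs of arbitrary topology

We now construct networks that attain the bound and keep the solitons. Take a connected graph with a finite core and finitely many leads. Suppose it has an integer height $\ell(x)$ that changes by one along each edge, and an involutive automorphism $P$ with $\ell(Px)=-\ell(x)$. Loops are allowed.

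Choose $P$-invariant positive weights $m_x$ on sites and $c_{xy}=c_{yx}$ on edges, equal to a common constant far along each lead. Consider

$$
i\dot u_x=(1+u_x\bar u_{Px})\,\frac{(cu)_x}{m_x}-2u_x,\qquad (cu)_x=\sum_yc_{xy}u_y. \tag{19}
$$

In the variables $Q_x=\sqrt{m_x}\,u_x$, this is a positively connected network (3), with nonlinearity coefficients $\beta_x=1/m_x$.

Put $r_x=\bar u_{Px}$. Then $-i\dot r_x=(1+u_xr_x)(cr)_x/m_x-2r_x$. Define the norm and energy by

$$
\mathcal N=\sum_xm_x\log(1+u_xr_x),\qquad\mathcal E=r\cdot cu .
$$

Since $c$ is symmetric,

$$
i\dot{\mathcal N}=r\cdot cu-u\cdot cr=0,\qquad i\dot{\mathcal E}=cr\cdot i\dot u+cu\cdot i\dot r=0 .
$$

Their symbols are $1$ and $\lambda(z)$, which are independent. So they attain the bound of Theorem 2.

Next substitute $u_x=U_{\ell(x)}$ into (19), where $U$ solves (1). The initial values of $U$ are arbitrary, so we may compare the coefficients of $U_{\ell(x)\pm1}$ separately. The substitution gives a solution for every $U$ exactly when

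$$
\sum_{\ell(y)=\ell(x)+1}c_{xy}=\sum_{\ell(y)=\ell(x)-1}c_{xy}=\frac1{\beta_x}\qquad\text{for all }x. \tag{20}
$$

This requires every site to have a neighbour above it and one below it. Conversely, suppose every site does. Then each edge lies on a doubly infinite path of increasing height. There are finitely many such paths, because the graph has finitely many unbranched segments, and $P$ permutes them up to orientation. Let $c_{xy}$ and $m_x$ count the paths through the edge and through the site. These weights are positive and $P$-invariant, are constant far along each lead, and satisfy (20).

**Theorem 4.** *Equation (19) conserves $\mathcal N$ and $\mathcal E$. With at least three leads, every conservation law is a linear combination of these two and a trapped law. The functions*

$$
Q_x(t)=\beta_x^{-1/2}\,U_{\ell(x)}(t)
$$

*solve the network equation for all solutions $U$ of (1), including all multisolitons, if and only if (20) holds. Weights satisfying (20) exist if and only if every site has a neighbour above it and one below it.*

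For example, join $N\ge2$ pairs of bonds to one central site $O$. Put $c=m=1/\beta_j$ on the bonds $\pm j$, and $m_O=\sum_j1/\beta_j$. This star satisfies (20), so it carries the solitons of Ref. [2]. Its linear part is a free chain plus Dirichlet half-chains, so the argument of Section IV E excludes trapped laws. Its conservation laws are exactly the linear combinations of $\mathcal N$ and $\mathcal E$.

The same reasoning applies to the three-bond Ablowitz–Ladik star of Ref. [4] under its sum rule. The norm and energy found there span all of its conservation laws for general data.

## VI. Conclusions

We have shown that a junction that splits linear waves is incompatible with a hierarchy of conservation laws, for both the nonlocal and the local Ablowitz–Ladik equation. On positively connected branched networks, the sharp bound is two extensive conservation laws. The sum rules instead characterize when the dynamics of the line embeds in the network. Equation (19) combines this embedding with the largest possible number of extensive laws.

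The bounds concern time-independent quasilocal quantities expanded about the zero field. We have not classified trapped laws for general cores, and we do not claim that every junction without splitting is integrable. The stability of the embedded solitons under perturbations that differ from bond to bond is not addressed here.
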